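# Tree path majorities by sampling occurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $\tau$-majority queries on the paths of a labelled tree can be answered in $O((1/\tau)\lg\lg_w\sigma)$ time using linear space. We put at most $2n$ marks on the nodes, in linear time. A query walks through at most $32/\tau$ marked nodes of its path and tests their labels. The proof needs no tree decomposition, no stored candidate lists and no range majority structure. The same marks give the known succinct bounds. We also show that the factor $\lg\lg_w\sigma$ is necessary for $\tau=1/2$.

## 1. Introduction

Let $T$ be a rooted tree with $n$ nodes, each with a label in $[\sigma]=\{1,\dots,\sigma\}$, and fix $0<\tau<1$. A *path $\tau$-majority query* gives two nodes $u,v$. If the path between them has $L$ nodes, the query asks for all labels that occur on it more than $\tau L$ times.

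As in [1], we assume $\sigma=O(n)$ and use a RAM with $w=\Omega(\lg n)$ bits per word. Put $\lambda(k)=\lg(2+\log_w k)$ and $\lambda=\lambda(\sigma)$; this is the usual meaning of $\lg\lg_w\sigma$. Let $H$ be the entropy of the label distribution.

### Previous results

Gagie, He and Navarro [1] introduced the problem. Their main theorem gives $O(n)$ words, $O(n\lg n)$ construction time and $O((\lambda/\tau)\lg^* n)$ query time. They remove the factor $\lg^* n$ using slightly superlinear space. They also give two succinct structures with query time $O((\lambda/\tau)\lg^* n)$. One takes $2nH+4n+o(n)(H+1)$ bits and the other takes $nH+O(n)+o(nH)$ bits.

The best bounds I know are in the journal version, by Gagie, He, Navarro and Ochoa [2]. It achieves $O(\lambda/\tau)$ query time in linear space and keeps the two succinct bounds. It also allows $\tau$ to be given at query time for $o(n\lg\sigma)$ extra bits.

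On arrays, $O(1/\tau)$ time is possible in linear space [3]. The authors of [1] ask whether this time is possible on trees in near-linear space. Related path queries (mode, least frequent element and minority) are studied by Durocher et al. [4] and recently by Rața [5].

### Results

The main contribution is a new proof of the following theorem. It contains the main theorem of [1] and its strengthening in [2].

**Theorem A.** *In $O(n)$ time one can build a structure of $O(n)$ words that answers path $\tau$-majority queries in $O(\lambda/\tau)$ time.*

Section 2 is the whole proof. The remaining sections prove two supplements. With $f=\lg^* n$, the first implies both succinct bounds of [1, 2].

**Theorem B.** *For any prescribed $f(n)\to\infty$, in $O(n)$ time one can build a structure of $nH+4n+o(n)(H+1)$ bits that answers path $\tau$-majority queries in $O(f(n)\lambda/\tau)$ time.*

The second answers the question of [1] in the negative for deterministic queries.

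**Theorem C.** *Let $w=\Theta(\lg n)$ and $3\le\sigma\le n$. Every deterministic structure of $n\lg^{O(1)}n$ words for path $\frac12$-majority queries needs $\Omega(\lambda)$ cell probes per query in the worst case.*

### What is simpler

The linear-space proof in [1] has the following parts:

- It stratifies the tree into $\lg^* n$ levels by subtree size.
- It stores logarithmically many candidate lists at the branching nodes of each level.
- It compresses those lists as $\gamma$-coded depth differences.
- It handles unary paths with the optimal array structure of [3].
- It builds the lists using heavy paths and the Misra–Gries algorithm.

We replace all five by one marking rule and one counting lemma. My detailed comparison is with [1]. The bounds of [2] are quoted from its abstract; as I recall it, its proof refines the same stratification.

Several ingredients are borrowed. Testing a candidate with root-path counts is due to Durocher et al. [4]. Flagging occurrences of locally frequent labels at each scale is done for arrays in [3]. Choosing a sparse residue class is the familiar shifting trick. The new step is to apply that trick to the *number of ancestors with the same label*. The marks are then sparse both in the whole tree and on each short path.

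### Tools

Theorem A uses two standard results, both also used in [1].

- **Lowest common ancestors [6].** After $O(n)$ preprocessing time, using $O(n)$ words, $\operatorname{lca}(u,v)$ takes $O(1)$ time.
- **Rank [7].** A string of length $N$ over $[k]$, with $k=O(N)$, can be stored in $O(N)$ words so that $\operatorname{rank}_a(i)$ takes $O(\lambda(k))$ time. Here $\operatorname{rank}_a(i)$ is the number of $a$'s among the first $i$ symbols.

For the string structures of [7], I use the linear construction time stated in [1, §2.2]. All other preprocessing is deterministic. The rank structure only serves to obtain the factor $\lambda$: with binary search in its place, the same proof gives $O((1/\tau)\lg n)$ query time.

## 2. Proof of Theorem A

A node counts as its own ancestor. A *vertical path* runs from a node up to one of its ancestors.

Let $c(x)$ be the number of ancestors of $x$ that have the same label as $x$. On a vertical path, the occurrences of any one label have consecutive values of $c$.

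### The marks

A *scale* is a number $s=1,2,4,\dots$ with $s\le n$. Put $W_s=8s/\tau$.

Let $A_1$ be the set of all nodes. Given $A_s$, split it in two according to $c(x)\bmod 2s$, and let $A_{2s}$ be the smaller part, which may be empty. By induction there are residues $r_s$ such that
$$A_s=\{x: c(x)\equiv r_s \pmod s\},\qquad |A_s|\le n/s .$$

If $c(x)\ge s$, the *$s$-block* of $x$ consists of the $s$ lowest ancestors of $x$ that have its label.

> **Marking rule.** A node $x$ is *$s$-marked* if $x\in A_s$ and its $s$-block exists and lies within distance $W_s$ of $x$.

Over all scales there are at most $\sum_s n/s\le 2n$ marks.

**Lemma 1.** *Let $Q$ be a vertical path with at most $W_s$ nodes.*

*(a) $Q$ contains at most $16/\tau$ nodes that are $s$-marked.*

*(b) Every label that occurs at least $2s-1$ times on $Q$ is the label of an $s$-marked node of $Q$.*

*Proof.* (a) Two $s$-marked nodes of $Q$ either have different labels, or have $c$-values that differ by a nonzero multiple of $s$. In both cases their $s$-blocks are disjoint. All these blocks lie in $Q$ extended upward by at most $W_s$ nodes. So there are at most $2W_s/s=16/\tau$ of them.

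(b) The lowest $s$ occurrences of the label on $Q$ have consecutive $c$-values, so one of them, $x$, is in $A_s$. At least $s-1$ further occurrences lie above $x$ on $Q$. Hence the $s$-block of $x$ lies in $Q$, and $x$ is $s$-marked. ∎

The marks can be computed in $O(n)$ time. Traverse $T$ depth first, keeping for each label an array-based stack of the current node's ancestors with that label. Then $c(x)$ is the height of the stack just after $x$ is pushed. Next compute the sets $A_s$, in total time $O(\sum_s n/s)=O(n)$. Finally, repeat the traversal. The top of the $s$-block of $x$ is entry $c(x)-s+1$ of its stack, so each pair $(x,s)$ with $x\in A_s$ is tested in constant time.

### The data structure

Give each node its label as a *colour*. Also introduce one new colour for each scale $s$, and give it to all $s$-marked nodes. There are at most $3n$ node–colour pairs and $k\le\sigma+\lg n+1$ colours. Since $\lg n=O(w)$, we have $\lambda(k)=O(\lambda)$.

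Let $\operatorname{anc}_a(x)$ be the lowest ancestor of $x$ with colour $a$, or null if there is none. The following fact is standard.

**Lemma 2.** *After $O(n)$ preprocessing time, using $O(n)$ words, $\operatorname{anc}_a(x)$ takes $O(\lambda)$ time.*

*Proof.* Traverse $T$ depth first, writing down the colours of each node on entering it and again on leaving it. Build the rank structure on this string. Call a node *open* if it has been entered but not left. Let $D_a[j]$ be the lowest open node of colour $a$ just after the step that writes the $j$th $a$. It is null if there is no such node or if $j=0$.

Let $p(x)$ be the length of the string just after $x$ is entered. At that moment the open nodes are the ancestors of $x$. The lowest open node of colour $a$ changes only when an $a$ is written. Therefore $\operatorname{anc}_a(x)=D_a[\operatorname{rank}_a(p(x))]$. ∎

We store this structure, the lca structure, and the parent, depth, label and $c$-value of every node. The space and construction time are $O(n)$.

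### The query

1. Compute $z=\operatorname{lca}(u,v)$ and $L=\operatorname{depth}(u)+\operatorname{depth}(v)-2\operatorname{depth}(z)+1$. Let $s\ge1$ be the least power of two with $L\le W_s$.

2. List the $s$-marked nodes on the vertical path from $u$ to $z$. To do so, start at $x=\operatorname{anc}_s(u)$ and repeat $x\leftarrow\operatorname{anc}_s(\operatorname{parent}(x))$ until $x$ does not exist or is above $z$. Do the same from $v$.

3. For the label $a$ of each listed node, count its occurrences on the query path as
$$c(\operatorname{anc}_a(u))+c(\operatorname{anc}_a(v))-2c(\operatorname{anc}_a(z))+[\,z\text{ has label }a\,],$$
where $c(\text{null})=0$. Report $a$ if the count exceeds $\tau L$. One scratch bit per label, cleared afterwards by scanning the output, prevents repeated reports.

**Correctness.** The counts are exact, so only majorities are reported. Conversely, a majority occurs more than $\tau L/2$ times on one of the two vertical paths.

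- If $s=1$, it occurs there at least $1=2s-1$ times.
- If $s>1$, minimality gives $L>4s/\tau$. So $s\le n$ is a scale, and the label occurs there more than $2s$ times.

Both vertical paths have at most $L\le W_s$ nodes. By Lemma 1(b), step 2 finds the label.

**Time.** By Lemma 1(a), step 2 lists at most $32/\tau$ nodes. Finding and testing each one takes $O(\lambda)$ time. This proves Theorem A. ∎

## 3. Succinct space

We keep the algorithm, discard the smallest scales, and compress the rest. We use three standard representations, each built in linear time.

- **Bitvectors [8].** A bitvector of length $N$ with $m$ ones takes $O(m\lg(2N/m))+o(N)$ bits. It supports rank and select for both bit values in $O(1)$ time. (Select finds the $j$th occurrence of a symbol.)
- **Trees [9].** The balanced parenthesis sequence of an $N$-node tree takes $2N+o(N)$ bits. In $O(1)$ time it supports parent, depth, lca, and conversion between a node's preorder rank and the position of either of its parentheses.
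- **Strings [7].** A string of length $N$ and entropy $H$ over $[k]$, with $k\le N$, takes $NH+o(N)(H+1)$ bits. Access takes $O(1)$ time, rank takes $O(\lambda(k))$, and select takes $O(t)$ for any prescribed $t=t(N)\to\infty$. If $k=w^{O(1)}$, all three take $O(1)$ time.

Nodes are named by preorder rank. The next lemma replaces Lemma 2. It is known in substance [4, 10, 11], and we prove the form we need.

**Lemma 3.** *A tree with $N$ nodes, labels in $[k]$ with $k=O(N)$, and label entropy $H$ can be stored in $NH+4N+o(N)(H+1)$ bits, in $O(N)$ time. The tree operations above take $O(1)$ time. The label of $x$, $c(x)$ and $\operatorname{anc}_a(x)$ take $O(\lambda(k)+t)$ time, or $O(1)$ time if $k=w^{O(1)}$.*

*Proof.* Suppose $d$ distinct labels occur. The $i$th most frequent occurs at most $N/i$ times, so $NH\ge\lg d!$. It follows that
$$d\lg(2N/d)=o(N)(H+1).\tag{1}$$
Indeed, if $d\le N/\lg N$, the left side is $o(N)$. Otherwise it is $O(d\lg\lg N)$, while $NH=\Omega(d\lg N)$.

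By (1), we can afford a constant number of bitvectors of length $O(N)$ with $d$ ones. Use one to rename the occurring labels as $[d]$.

Store the tree and the string of its labels in preorder. Also store a second tree $F$, in which the parent of $x$ is its lowest proper ancestor with the same label, or a new root if there is none. Order siblings in $F$ by label and then by original preorder.

After the root, the preorder of $F$ lists the nodes grouped by label, each group in original preorder. Mark the start of each group in a second bitvector. Rank and select on this bitvector and on the string now translate nodes between the two trees. The space and construction time are as claimed, and $c(x)$ is the depth of $x$ in $F$.

To find $\operatorname{anc}_a(x)$, use rank and select to find the last $a$-labelled node $y\le x$ in preorder. If there is none, return null. Every $a$-labelled ancestor $p$ of $x$ satisfies $p\le y\le x$, so it is also an ancestor of $y$. Thus $\operatorname{anc}_a(x)=\operatorname{anc}_a(z)$, where $z=\operatorname{lca}(x,y)$.

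Now find the first $a$-labelled node $y'\ge z$. Since $z\le y'\le y$, it lies in the subtree of $z$. By its choice, it is the only $a$-labelled node on the path from $y'$ to $z$. The answer is therefore $z$ if $y'=z$. Otherwise it is the parent of $y'$ in $F$, with the new root read as null. ∎

**Lemma 4.** *Let $g\le\lg n$ be a power of two. Given the succinct representation of $T$, an extra $O((n/g)\lg(2g))+o(n)$ bits suffice to find the lowest $s$-marked ancestor of any node in $O(1)$ time, for every scale $s\ge g$. The construction takes $O(n)$ time.*

*Proof.* Take the parenthesis sequence of $T$. For each $s\ge g$ and each $s$-marked node, wrap that node's pair in an extra pair labelled $s$. Then wrap the whole sequence in $\lceil n/g\rceil$ extra pairs with a dummy label. The extra pairs alone form a tree $T'$ with $\Theta(n/g)$ nodes and $O(\lg n)$ labels.

There is a prefix code that spends one bit on the dummy label and $j+2$ bits on the scale $g2^j$. It encodes all labels of $T'$ in at most
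$$\lceil n/g\rceil+\sum_{j\ge0}\frac{(j+2)\,n}{g2^j}=O(n/g)$$
bits. So $T'$ has label entropy $O(1)$, and Lemma 3 stores it in $O(n/g)$ bits with constant-time operations.

We also store a bitvector that tells extra parentheses from original ones. It takes $O((n/g)\lg(2g))+o(n)$ bits. Rank and select on it convert positions between the combined sequence and the sequences of $T$ and $T'$.

Given $x$, find the last extra parenthesis before the opening parenthesis of $x$. If it opens a node of $T'$, let $x'$ be that node. If it closes one, let $x'$ be that node's parent. Then $x'$ is the innermost extra pair around $x$, so its non-dummy ancestors in $T'$ are exactly the retained marks on ancestors of $x$.

Compute $\operatorname{anc}_s(x')$ in $T'$. If it is null, return null. Otherwise, the first original parenthesis after its opening parenthesis opens the required node. ∎

**Proof of Theorem B.** Choose a power of two $g\le\lg n$ with $g=\Theta(\min\{\sqrt{f(n)},\lg n\})$. Store $T$ by Lemma 3 with $t=g$. Store the marks by Lemma 4, which takes $o(n)$ bits because $g\to\infty$. By (1), one scratch bit per occurring label also fits in the space bound.

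Run the query of Section 2 with one change: if $s<g$, list every node of the path in step 2. In that case $L\le W_s<8g/\tau$. Thus we always list $O(g/\tau)$ nodes, each at cost $O(\lambda+g)$. The total is $O(g^2\lambda/\tau)=O(f(n)\lambda/\tau)$. ∎

**Corollary (threshold given at query time).** *The threshold $\tau$ may be part of the query, with either of the following bounds:*

*(i) the query time of Theorem B, using $o(n\lg\sigma)$ extra bits;*

*(ii) $O(\lambda/\tau)$ query time, using $O(n)$ words in total.*

*Proof.* Build the structure of Lemma 4 for each threshold $2^{-i}$ with $1\le i\le\lceil\lg\sigma\rceil$. If $\tau<1/\sigma$, test all $\sigma$ labels. Otherwise list candidates using the stored threshold in $(\tau/2,\tau]$, and test them against $\tau$.

For (i), take $g$ as above, so that each copy takes $o(n)$ bits. For (ii), take $g=1$ and test candidates with Lemma 2. The copies then take $O(n\lg\sigma)$ bits, which is $O(n)$ words. ∎

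## 4. The factor $\lambda$ is necessary

In the *coloured predecessor problem* we store $m$ keys, each red or blue. A query asks for the colour of the largest key not exceeding a given point.

We use the lower bound of Pătraşcu and Thorup [12] for polynomial universes. Suppose the universe has size $km$ with $k\le m$, words have $\Theta(\lg m)$ bits, and the space is $m\lg^{O(1)}m$ words. Then deterministic queries need $\Omega(\lambda(k))$ probes.

**Proof of Theorem C.** Choose powers of two $m=\Theta(n/\lg n)$ and $k=\Theta(\min\{\sigma,\sqrt m\})$, with $k<\sigma$ and $k\le\sqrt m$. Then $\lambda(k)=\Theta(\lambda)$.

Take a coloured predecessor instance on the universe $[k]\times[m]$, ordered lexicographically. Call a point *red* if it has a red predecessor. The red points split into at most $m+k$ disjoint intervals, each within one row $\{a\}\times[m]$.

Start with a complete binary tree whose leaves are $1,\dots,m$ and whose nodes all have label $k+1$. Each red interval in row $a$ is the disjoint union of the leaf sets of $O(\lg m)$ subtrees. Insert a node labelled $a$ directly above each of those subtrees. Now leaf $i$ has exactly one $a$-labelled ancestor if $(a,i)$ is red, and none otherwise. In particular, its root path has $d_i\le k+\lg m+1$ nodes.

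For each $a\in[k]$, hang from the root a new path of $k+\lg m+1$ nodes labelled $a$. The tree has $O(m\lg m)$ nodes. With a small enough constant in the choice of $m$, we can pad it with extra leaves to exactly $n$ nodes. Store the numbers $d_i$, and the names of the original leaves and the new path nodes, in tables of $O(m)$ words.

Given $(a,i)$, query the path from leaf $i$ to the $d_i$th node of the new path for $a$. It has $2d_i$ nodes. The label $a$ occurs on it $d_i+1$ times if $(a,i)$ is red, and $d_i$ times otherwise. So $a$ is a $\frac12$-majority exactly when $(a,i)$ is red. One majority query and $O(1)$ further probes therefore answer a coloured predecessor query, in $m\lg^{O(1)}m$ words. ∎

Thus Theorem A is optimal for $\tau=1/2$ and $w=\Theta(\lg n)$. I do not claim that the product $\lambda/\tau$ is optimal as $\tau\to0$.
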